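\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title[Convergence to the Airy process by stochastic domination]{Convergence of the stochastic six-vertex model to the Airy process by stochastic domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the height function of the stochastic six-vertex model with step initial data converges to the Airy process in finite-dimensional distributions, for all weights $0<b_1<b_2<1$. This includes the two-point theorem of Dimitrov. The new ingredient is an elementary inequality. Along a row, the height function stochastically dominates that of the model with $b_1=0$ and the same value of $(1-b_2)/(1-b_1)$, which is geometric last passage percolation. By a one-point identity of Borodin, the means of the two height functions differ by a bounded amount. The two models can therefore be coupled to within $O(1)$, and the result follows from Johansson's theorem for last passage percolation.
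\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{S1}

\subsection{Preface}\label{S1.1}
The stochastic six-vertex model of Gwa and Spohn \cite{GS92} belongs to the Kardar--Parisi--Zhang universality class. With step initial data, its height function at a single point has Tracy--Widom fluctuations \cite{BCG16,Bor18}. At several points the limit is the Airy process of Pr\"ahofer and Spohn \cite{PS02}. For determinantal models, such as geometric last passage percolation, this type of convergence is classical \cite{Joh03}. It is much harder for the six-vertex model, which has no known determinantal description at several points.

Dimitrov \cite{Dim23} proved convergence at two points, for $(b_1,b_2)$ near $(0,1)$, by analyzing an exact formula for the joint law. Aggarwal, Corwin and Hegde \cite{ACH24a} later treated all weights and any number of points. They obtained this as part of the convergence of the colored model to the Airy sheet, which they proved through tightness and characterization of Gibbsian line ensembles.

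The purpose of this paper is to give a proof that needs no multi-point formula, no line ensemble and no new asymptotic analysis. We show that the height function lies stochastically above that of a determinantal model, simultaneously at all points of a row. Two ordered random vectors with nearly equal means are nearly equal, so one-point information is then enough to transfer the joint limit from one model to the other.

Section \ref{S1.2} states the results and Section \ref{S1.3} outlines the proof. Section \ref{S5} compares it with earlier work and credits the ideas that we borrow.

\subsection{Main result}\label{S1.2}
Fix $b_1,b_2\in[0,1)$. The model $\mathcal P(b_1,b_2)$ is a random family of up-right paths in $\mathbb Z_{\geq1}^2$, no two of which share an edge. One path enters each vertex $(1,y)$ from the left, and none enters the quadrant from below. A vertex is sampled once its left and bottom edges are known, using fresh randomness, by the following rules.
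\begin{itemize}
\item If no path enters, none leaves. If two enter, one leaves upwards and one to the right.
\item A lone path entering from below continues upwards with probability $b_1$, and otherwise turns right.
\item A lone path entering from the left continues to the right with probability $b_2$, and otherwise turns upwards.
\end{itemize}
The height $h(x,y)$ counts the paths that meet row $y$ in a column $\geq x$. Equivalently, $M-h(n+1,M)$ is the number of paths that leave row $M$ upwards in columns $1,\dots,n$.

Throughout the paper $0<b_1<b_2<1$, and we use the notation of \cite{Dim23}:
\begin{equation}\label{params}
\begin{gathered}
a=\sqrt{\frac{1-b_2}{1-b_1}},\qquad t=\frac{b_1}{b_2},\\
\sigma_a=\frac{a^{1/3}(1-a)^{1/3}}{1+a},\qquad f_1=\frac{2a}{1+a},\qquad f_1'=\frac{a}{1+a},\qquad f_1''=\frac{-a}{2(1-a^2)}.
\end{gathered}
\end{equation}
Let $A(\cdot)$ be the Airy process \cite{PS02,Joh03}. Its one-point law is the Tracy--Widom distribution, which has no atoms.

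\begin{theorem}\label{Main}
Let $h$ be the height function of $\mathcal P(b_1,b_2)$, where $0<b_1<b_2<1$. Fix $s_1,\dots,s_m\in\mathbb R$. For large $M\in\mathbb N$ set $n_i=\lfloor M+s_iM^{2/3}\rfloor$ and
\begin{equation}\label{scaled}
X_M^i=\sigma_a^{-1}M^{-1/3}\Bigl(M-h(n_i+1,M)-f_1M-f_1'(n_i-M)-\tfrac12f_1''s_i^2M^{1/3}\Bigr).
\end{equation}
Then for all $x_1,\dots,x_m\in\mathbb R$,
\begin{equation}\label{limit}
\lim_{M\to\infty}\P\bigl(X_M^1\leq x_1,\dots,X_M^m\leq x_m\bigr)=\P\bigl(A(\tau_1)\leq x_1,\dots,A(\tau_m)\leq x_m\bigr),
\end{equation}
where $\tau_i=\dfrac{s_ia^{1/3}}{2(1-a)^{2/3}}$.
\end{theorem}

\begin{remark}
The main theorem of \cite{Dim23} (Theorem 1.1 there) is the case $m=2$ with $a$ and $t$ sufficiently small. In its arXiv version the linear term is printed as $f_1'[M-n_i]$ in place of $f_1'(n_i-M)$. This is a misprint: $M-h(n+1,M)$ is non-decreasing in $n$, so its centering must have positive slope.
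\end{remark}

We deduce Theorem \ref{Main} from the following non-asymptotic comparison. Write $h^0$ for the height function of $\mathcal P(0,1-a^2)$. This is the model with the same value of $a$ and with $t=0$.

\begin{theorem}\label{Compare}
There is a finite constant $C_t$, depending only on $t$, with the following property. For any $N,M\in\mathbb N$ one can couple $h$ and $h^0$ so that, for all $1\leq n\leq N$,
\[
h(n+1,M)\geq h^0(n+1,M)\qquad\text{and}\qquad \E\bigl[h(n+1,M)-h^0(n+1,M)\bigr]\leq C_t.
\]
\end{theorem}

\subsection{Outline}\label{S1.3}
Section \ref{S2} constructs the ordered coupling. We sample one vertex at a time and compare the two update rules. The six-vertex rule pushes more probability upwards than the $t=0$ rule, provided that the current law satisfies the local inequality \eqref{key}. This inequality says that a certain density is decreasing, and we prove it by a computation on three adjacent edges. The section is self-contained, apart from Strassen's criterion for the existence of an ordered coupling.

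Section \ref{S3} bounds the difference of the means, which completes the proof of Theorem \ref{Compare}. Section \ref{S4} identifies $h^0$ with last passage percolation and proves Theorem \ref{Main}.

We quote two results from integrable probability, both of which predate \cite{Dim23}. Proposition \ref{Bor} is Borodin's identity for the height at one point. Proposition \ref{Joh} is Johansson's limit theorem for geometric last passage percolation. Neither gives information on joint laws when $b_1>0$.

\section{Stochastic domination}\label{S2}
In this section we show that $h(\cdot,M)$ stochastically dominates $h^0(\cdot,M)$. Section \ref{S2.1} encodes the model as a Markov chain on words, Section \ref{S2.2} proves the local inequality, and Section \ref{S2.3} deduces the domination.

\subsection{Definitions and notation}\label{S2.1}
Fix $N,M\in\mathbb N$. We sample the rectangle $[1,N]\times[1,M]$ row by row from the bottom, and each row from left to right. At every stage, the boundary between the sampled and the unsampled region crosses $N+M$ edges, which we call the \emph{cut}. Just before $(x,y)$ is sampled, the cut consists of the following edges, in this order:
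\begin{itemize}
\item the left edges of $(1,M),\dots,(1,y+1)$;
\item the top edges of $(1,y),\dots,(x-1,y)$;
\item the left edge of $(x,y)$;
\item the bottom edges of $(x,y),\dots,(N,y)$;
\item the right edges of $(N,y-1),\dots,(N,1)$.
\end{itemize}
Writing $1$ for an occupied edge and $0$ for an empty one, we obtain a word $\eta\in\Omega=\{0,1\}^{N+M}$. The initial word is $1^M0^N$.

The left and bottom edges of $(x,y)$ are in positions $i$ and $i+1$, where $i=M-y+x$. We say that $(x,y)$ \emph{acts at} $i$. Sampling the vertex replaces these two edges by its top and right edges, respectively. The effect on $(\eta_i,\eta_{i+1})$ is
\begin{equation}\label{moves}
10\to01\ \text{ with probability }b_2,\qquad 01\to10\ \text{ with probability }b_1,
\end{equation}
and otherwise the word does not change. Put $H_n(\eta)=\sum_{j>n}\eta_j$. The final word has $M$ ones and begins with the top edges of row $M$, so it satisfies
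\begin{equation}\label{height}
H_n(\eta)=h(n+1,M)\qquad\text{for }1\leq n\leq N.
\end{equation}
We order $\Omega$ by declaring that $\eta\leq\eta'$ if $H_n(\eta)\leq H_n(\eta')$ for all $n\geq0$. The move $10\to01$ raises a word in this order.

When $i$ is understood, we write $f(10)$ for the value of $f:\Omega\to\mathbb R$ at a word with $(\eta_i,\eta_{i+1})=(1,0)$, and similarly for other patterns. Letters that are not displayed are arbitrary, and are the same in all terms of a formula. For $\alpha,\beta\in[0,1]$ define the operator $T_i=T_i^{\alpha,\beta}$ by
\begin{equation}\label{T}
T_if(10)=(1-\alpha)f(10)+\alpha f(01),\qquad T_if(01)=\beta f(10)+(1-\beta)f(01),
\end{equation}
and by $T_if=f$ on the patterns $00$ and $11$. The transition operators of the two models at a vertex acting at $i$ are
\[
P_i=T_i^{b_2,\,b_1}\qquad\text{and}\qquad P_i^0=T_i^{1-a^2,\,0}.
\]

\subsection{Monotonicity of the density}\label{S2.2}
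We say that $f$ is \emph{decreasing at $i$} if $f(01)\leq f(10)$, where the displayed letters are in positions $i,i+1$. When $\alpha+\beta>1$, the operator $T_i$ reverses this inequality. The next lemma shows that applying $T_{i+1}$ afterwards repairs it.

\begin{lemma}\label{Local}
Let $\alpha,\beta\in[0,1]$ and $f:\Omega\to\mathbb R$.
\begin{enumerate}
\item If $f$ is decreasing at $j$ and $|i-j|\geq2$, then $T_if$ is decreasing at $j$.
\item If $f$ is decreasing at $i$ and at $i+1$, then $T_if$ is decreasing at $i+1$, and both $T_{i+1}f$ and $T_{i+1}T_if$ are decreasing at $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $T_i$ averages over letters other than $\eta_j$ and $\eta_{j+1}$. For part (2), display the letters in positions $i,i+1,i+2$, and for $c\in\{0,1\}$ set
\[
D_cf=f(01c)-f(10c),\qquad D_c'f=f(c01)-f(c10).
\]
By hypothesis $D_cf\leq0$ and $D_c'f\leq0$. From \eqref{T} we get $D_cT_if=(1-\alpha-\beta)D_cf$ and
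\begin{align*}
D_0'T_if&=D_0'f+\beta D_0f, & D_0T_{i+1}f&=D_0f+\alpha D_0'f,\\
D_1'T_if&=D_1'f+\alpha D_1f, & D_1T_{i+1}f&=D_1f+\beta D_1'f.
\end{align*}
The left column shows that $T_if$ is decreasing at $i+1$, and the right column shows that $T_{i+1}f$ is decreasing at $i$. Applying the right column to $T_if$ in place of $f$ gives
\begin{align*}
D_0T_{i+1}T_if&=(1-\alpha)(1-\beta)D_0f+\alpha D_0'f\leq0,\\
D_1T_{i+1}T_if&=(1-\alpha)(1-\beta)D_1f+\beta D_1'f\leq0.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{Key}
Let $\rho$ be the law of the word under $\mathcal P(b_1,b_2)$ just before some vertex is sampled, and suppose that this vertex acts at $i$. Then, with the letters in positions $i,i+1$ displayed,
\begin{equation}\label{key}
\rho(01)\leq a^2\rho(10).
\end{equation}
\end{proposition}

\begin{proof}
We first rewrite \eqref{key} in terms of a density, and then follow this density along a row.

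\medskip\noindent\textbf{Step 1.} At each stage of the sampling define
\[
u(\eta)=a^{-2V(\eta)}\rho(\eta),
\]
where $\rho$ is the current law and $V(\eta)$ is the number of occupied vertical edges in the current cut. Consider a vertex acting at $i$, and use primes for the stage just after it. Before the vertex is sampled, position $i$ is horizontal and position $i+1$ is vertical. Afterwards it is the other way around. Thus, for a factor $B>0$ that depends only on the undisplayed letters,
\[
\rho(10)=Bu(10),\quad \rho(01)=Ba^2u(01),\quad \rho'(10)=Ba^2u'(10),\quad \rho'(01)=Bu'(01).
\]
In particular, \eqref{key} says that $u$ is decreasing at $i$. By \eqref{moves},
\[
\rho'(10)=(1-b_2)\rho(10)+b_1\rho(01),\qquad \rho'(01)=b_2\rho(10)+(1-b_1)\rho(01).
\]
Since $1-b_2=a^2(1-b_1)$, these equations become
\[
u'(10)=(1-b_1)u(10)+b_1u(01),\qquad u'(01)=b_2u(10)+(1-b_2)u(01).
\]
On the patterns $00$ and $11$ neither $\rho$ nor $V$ changes. Hence $u'=T_iu$, where for the rest of the proof $T_i=T_i^{b_1,b_2}$.

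\medskip\noindent\textbf{Step 2.} The vertices of row $y$ act at $p,p+1,\dots,q$, where $p=M-y+1$ and $q=M-y+N$. We prove by induction on $y$ that
\begin{equation}\label{hyp}
\text{just before row $y$ is sampled, $u$ is decreasing at every $j\leq q$.}
\end{equation}
For $y=1$ this holds because $u$ is the indicator of $1^M0^N$, a word that does not contain $01$.

Assume \eqref{hyp} for row $y$. Let $u_p$ be the density just before this row, and let $u_{i+1}=T_iu_i$ for $p\leq i\leq q$. By Lemma \ref{Local} and induction on $i$,
\begin{equation}\label{ahead}
u_i\text{ is decreasing at each of }i,i+1,\dots,q\qquad(p\leq i\leq q).
\end{equation}
In particular $u_i$ is decreasing at $i$, which is \eqref{key} for every vertex of row $y$.

Passing to the next row lowers $q$ by one. It therefore remains to show that $u_{q+1}$ is decreasing at every $j\leq q-1$. There are three cases.
\begin{itemize}
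\item If $p\leq j\leq q-1$, then $u_{j+2}=T_{j+1}T_ju_j$ is decreasing at $j$, by \eqref{ahead} and Lemma \ref{Local}(2).
\item If $j=p-1$, then $u_{j+2}=T_{j+1}u_p$ is decreasing at $j$, by \eqref{hyp} and Lemma \ref{Local}(2).
\item If $j\leq p-2$, then $u_p$ is decreasing at $j$, by \eqref{hyp}.
\end{itemize}
In each case the remaining operators $T_i$ of the row have $i\geq j+2$. By Lemma \ref{Local}(1), $u_{q+1}$ is decreasing at $j$.
\end{proof}

\subsection{Comparison of the two chains}\label{S2.3}
For a law $\rho$ and a function $g$ on $\Omega$, write $\langle\rho,g\rangle=\sum_\eta\rho(\eta)g(\eta)$.

\begin{proposition}\label{Dom}
For any $N,M\in\mathbb N$ one can couple $h$ and $h^0$ so that $h(n+1,M)\geq h^0(n+1,M)$ for all $1\leq n\leq N$.
\end{proposition}

\begin{proof}
Let $\rho_k$ and $\rho_k^0$ be the laws of the word in the two models after $k$ vertices have been sampled. We prove by induction on $k$ that
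\begin{equation}\label{dom}
\langle\rho_k,g\rangle\geq\langle\rho_k^0,g\rangle\qquad\text{for every increasing }g:\Omega\to\mathbb R.
\end{equation}
For $k=0$ the two laws are equal. Assume \eqref{dom} for some $k<NM$, let the next vertex act at $i$, and let $g$ be increasing.

First, $P_i^0g$ is increasing. Indeed, $P_i^0g=a^2g+(1-a^2)\,g\circ R_i$, where the map $R_i$ turns $10$ into $01$ in positions $i,i+1$ and fixes all other words. This map replaces $H_i$ by $\min(H_{i-1},H_{i+1}+1)$ and leaves every other $H_n$ unchanged, so it preserves the order.

Second, $b_2-(1-a^2)=a^2b_1$. Summing over the undisplayed letters, we obtain
\begin{equation}\label{flux}
\langle\rho_k,P_ig-P_i^0g\rangle=b_1\sum\bigl(a^2\rho_k(10)-\rho_k(01)\bigr)\bigl(g(01)-g(10)\bigr)\geq0,
\end{equation}
by Proposition \ref{Key}. Together with the induction hypothesis, these two facts give
\[
\langle\rho_{k+1},g\rangle=\langle\rho_k,P_ig\rangle\geq\langle\rho_k,P_i^0g\rangle\geq\langle\rho_k^0,P_i^0g\rangle=\langle\rho_{k+1}^0,g\rangle.
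\]
This proves \eqref{dom}. By Strassen's theorem \cite{Str65}, two laws on a finite partially ordered set that satisfy \eqref{dom} have a coupling $(\eta,\eta^0)$ with $\eta\geq\eta^0$. Take $k=NM$ and use \eqref{height}.
\end{proof}

\section{One-point comparison}\label{S3}
In this section we bound the difference of the means and complete the proof of Theorem \ref{Compare}. Fix $n,M\in\mathbb N$, and abbreviate $h=h(n+1,M)$ and $h^0=h^0(n+1,M)$. Solving \eqref{params} for the weights gives
\begin{equation}\label{weights}
b_1=\frac{t(1-a^2)}{1-ta^2},\qquad b_2=\frac{1-a^2}{1-ta^2}.
\end{equation}
Let $\lambda$ be a random partition with the Schur measure
\[
\P(\lambda)=(1-a^2)^{nM}a^{2|\lambda|}s_\lambda(1^M)s_\lambda(1^n),
\]
and let $\mathcal X=\mathbb Z_{\geq0}\setminus\{\lambda_j+M-j:1\leq j\leq M\}$. All that we need about the set $\mathcal X$ is that its law does not depend on $t$, that $\min\mathcal X\leq M$, and the following identity.

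\begin{proposition}[{Borodin \cite[Example 4.3 and Corollary 4.4]{Bor18}}]\label{Bor}
For all $a,t\in(0,1)$ and $\zeta>0$,
\begin{equation}\label{match}
\E\prod_{i\geq0}\frac1{1+\zeta t^{h+i}}=\E\prod_{x\in\mathcal X}\frac1{1+\zeta t^x}.
\end{equation}
\end{proposition}
In the notation of \cite{Bor18}, this is the homogeneous case with $q=Q=t$, $s=t^{-1/2}$, $\xi=1$ and $u=t^{-1/2}a^{-2}$.

\begin{proof}[Proof of Theorem \ref{Compare}]
In view of Proposition \ref{Dom}, it suffices to show that $\E h-\E h^0\leq C_t$. For $z\in\mathbb R$ put
\[
\phi(z)=\prod_{i\geq0}\frac1{1+t^{i-z}},\qquad \psi(z)=\frac1{1+t^{-z}}.
\]
Both functions decrease from $1$ to $0$. Let $\xi=\min\mathcal X$, so that $\{\xi\}\subset\mathcal X\subset\{\xi,\xi+1,\dots\}$. Taking $\zeta=t^{-z}$ in \eqref{match}, we get
\begin{equation}\label{sandwich}
\E\phi(z-\xi)\leq\E\phi(z-h)\leq\E\psi(z-\xi)\qquad\text{for all }z\in\mathbb R.
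\end{equation}

We first identify the law of $\xi$. Let $t\to0$ with $a$ fixed. Then $\phi(z)$ and $\psi(z)$ tend to $\mathbf 1_{z<0}$ for $z\neq0$. The law of $h$ on $\{0,\dots,M\}$ is polynomial in $(b_1,b_2)$, so by \eqref{weights} it tends to the law of $h^0$. The law of $\xi$ stays fixed. With $z=k-1/2$, \eqref{sandwich} therefore gives $\P(h^0\geq k)=\P(\xi\geq k)$ for every integer $k$. So $\xi$ has the law of $h^0$.

Now return to the given value of $t$. The second inequality in \eqref{sandwich} reads
\[
\E\phi(z-h)-\E\phi(z-h^0)\leq\E(\psi-\phi)(z-h^0).
\]
Integrate over $z$. Since $\int_{\mathbb R}\bigl(\phi(z-k)-\phi(z-k')\bigr)dz=k-k'$, we obtain
\[
\E h-\E h^0\leq\int_{\mathbb R}\bigl(\psi(z)-\phi(z)\bigr)dz=:C_t.
\]
This integral is finite, because $0\leq\psi(z)-\phi(z)\leq\min\bigl(t^z,\,t^{1-z}/(1-t)\bigr)$.
\end{proof}

\section{Multi-point convergence}\label{S4}
In this section we prove Theorem \ref{Main}. Section \ref{S4.1} collects the facts that we need about last passage percolation, and Section \ref{S4.2} matches the scalings.

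\subsection{Last passage percolation}\label{S4.1}
Let $w(k,j)$, for $k,j\geq1$, be independent with $\P(w(k,j)=\ell)=(1-a^2)a^{2\ell}$ for $\ell\geq0$. Let $G(k,j)$ be the largest total weight of an up-right path from $(1,1)$ to $(k,j)$. Setting $G=0$ when either argument is $0$, we have
\begin{equation}\label{rec}
G(k,j)=\max\bigl(G(k-1,j),G(k,j-1)\bigr)+w(k,j).
\end{equation}
The next lemma is the usual correspondence between totally asymmetric exclusion and corner growth (see for example \cite{Joh00}), written in our coordinates.

\begin{lemma}\label{LPP}
For any $N,M\in\mathbb N$ one can couple $h^0$ and $G$ so that, for all integers $1\leq n\leq N$ and $0\leq r<\min(n,M)$,
\[
M-h^0(n+1,M)\leq r\quad\Longleftrightarrow\quad G(n-r,M-r)\leq r.
\]
\end{lemma}

\begin{proof}
We use the chain of Section \ref{S2.1}, in which the only move is now $10\to01$. Number the ones from right to left and the zeros from left to right. The $k$-th zero and the $j$-th one are exchanged at most once, and we call this move $(k,j)$. These two letters form a pattern $10$ exactly when the moves $(k-1,j)$ and $(k,j-1)$ have been made and $(k,j)$ has not. (A move with an index $0$ counts as made.) They then occupy positions $M-j+k$ and $M-j+k+1$, so the move can be attempted only at vertices of the form $(k+\ell,j+\ell)$. Each attempt succeeds with probability $1-a^2$, independently of the past. We may thus realize the chain by letting the first $w(k,j)$ attempts at $(k,j)$ fail and the next one succeed.

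We claim that the move $(k,j)$ is made at the vertex $(k+G(k,j),j+G(k,j))$ if this vertex lies in the rectangle, and is not made otherwise. Argue by induction on $k+j$. When a vertex $(k+\ell,j+\ell)$ of the rectangle is reached, the vertex $(k-1+\ell',j+\ell')$ has been sampled if and only if $\ell'\leq\ell$. The same is true of $(k+\ell',j-1+\ell')$. The attempts at $(k,j)$ therefore begin at $\ell=\max(G(k-1,j),G(k,j-1))$, and the claim follows from \eqref{rec}.

Take $k=n-r$ and $j=M-r$. By \eqref{height}, $h^0(n+1,M)\geq j$ if and only if the $j$-th one ends in a position greater than $n$. This letter starts in position $r+1$, so the condition holds if and only if the move $(k,j)$ is made. By the claim, and since $n\leq N$, this is equivalent to $G(k,j)\leq r$.
\end{proof}

Define the constants
\[
\theta=\frac{1-a}{1+a},\qquad \mu=\frac{2a}{1-a},\qquad d=\frac{a^{1/3}(1+a)^{1/3}}{1-a}.
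\]

\begin{proposition}[{Johansson \cite[Theorem 1.2]{Joh03}}]\label{Joh}
Define $Z_K$ by
\[
G(K+v,K-v)=\mu K+dK^{1/3}Z_K\bigl(\theta d\,vK^{-2/3}\bigr)
\]
for integers $|v|<K$, and by linear interpolation elsewhere. As $K\to\infty$, the process $Z_K(\tau)$ converges in law to $A(\tau)-\tau^2$, in the topology of uniform convergence on compact sets.\footnote{Johansson's parameter is $q=a^2$. The arXiv version of \cite{Joh03} prints $1-q$ for the denominator $1-\sqrt q$ of $d$. The value above is the one-point scale given in \cite[Theorem 1.2]{Joh00}.}
\end{proposition}

The points that we need will not lie on a single antidiagonal. The following slow decorrelation argument, of the kind given in \cite{CFP12}, moves them onto one.

\begin{lemma}\label{Slow}
For $1\leq i\leq m$, let $K_i$ and $v_i$ be integers depending on $M$, and put $K=\min_iK_i$. Suppose that, as $M\to\infty$, we have $K\to\infty$, $K_i/K\to1$ and $\theta d\,v_iK^{-2/3}\to\tau_i$. Then the variables
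\[
U_i=\frac{G(K_i+v_i,K_i-v_i)-\mu K_i}{dK^{1/3}}
\]
converge jointly in law to $\bigl(A(\tau_i)-\tau_i^2\bigr)_{i=1}^m$.
\end{lemma}

\begin{proof}
Let $\Delta_i=K_i-K$. Let $G_i$ be the largest weight of an up-right path from $(K+v_i+1,K-v_i+1)$ to $(K_i+v_i,K_i-v_i)$, with $G_i=0$ if $\Delta_i=0$. The weights are non-negative, so joining two paths gives
\[
U_i\geq W_i:=\frac{G(K+v_i,K-v_i)-\mu K}{dK^{1/3}}+\frac{G_i-\mu\Delta_i}{dK^{1/3}}.
\]
The variable $G_i$ has the law of $G(\Delta_i,\Delta_i)$. By Proposition \ref{Joh}, the family $(1+\Delta)^{-1/3}(G(\Delta,\Delta)-\mu\Delta)$, $\Delta\geq0$, is tight. Since $\Delta_i=o(K)$, the second term in $W_i$ tends to $0$ in probability. Proposition \ref{Joh} now shows that the $W_i$ converge jointly to $\bigl(A(\tau_i)-\tau_i^2\bigr)_{i=1}^m$.

Applied with $K_i$ in place of $K$, the same proposition shows that each single $U_i$ converges in law to $A(\tau_i)-\tau_i^2$, which has no atoms. Hence, for all $z_1,\dots,z_m\in\mathbb R$,
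\[
0\leq\P(W_i\leq z_i\ \forall i)-\P(U_i\leq z_i\ \forall i)\leq\sum_{i=1}^m\bigl(\P(W_i\leq z_i)-\P(U_i\leq z_i)\bigr)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{S4.2}
The first step replaces $h$ by $h^0$, and the second treats $h^0$.

\medskip\noindent\textbf{Step 1.} Let $Y_M^i$ be given by \eqref{scaled} with $h^0$ in place of $h$. Apply Theorem \ref{Compare} with $N=\max_in_i$. Under the resulting coupling,
\[
\E\bigl|X_M^i-Y_M^i\bigr|\leq C_t\,\sigma_a^{-1}M^{-1/3}\longrightarrow0\qquad\text{for }1\leq i\leq m.
\]
The limit in \eqref{limit} is continuous in $(x_1,\dots,x_m)$, so it suffices to prove \eqref{limit} for the $Y_M^i$. Increasing $n_i$ by one changes $Y_M^i$ by $O(M^{-1/3})$. We may therefore assume that each $n_i-M$ is even, with $n_i=M+s_iM^{2/3}+O(1)$.

\medskip\noindent\textbf{Step 2.} We use the following identities, which are immediate from the definitions:
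\begin{equation}\label{ident}
f_1=2f_1'=1-\theta=\mu\theta,\qquad \sigma_a=d\,\theta^{4/3},\qquad \tau_i=\tfrac12d\,\theta^{1/3}s_i,\qquad \tfrac12f_1''s_i^2=-\sigma_a\tau_i^2.
\end{equation}
Fix $x_1,\dots,x_m$ and set
\[
r_i=\Bigl\lfloor f_1\frac{n_i+M}2+\sigma_a(x_i-\tau_i^2)M^{1/3}\Bigr\rfloor,\qquad K_i=\frac{n_i+M}2-r_i,\qquad v_i=\frac{n_i-M}2.
\]
For large $M$ we have $0\leq r_i<\min(n_i,M)$. By \eqref{ident} and Lemma \ref{LPP}, simultaneously for all $i$,
\[
Y_M^i\leq x_i\ \Longleftrightarrow\ M-h^0(n_i+1,M)\leq r_i\ \Longleftrightarrow\ G(K_i+v_i,K_i-v_i)\leq r_i.
\]
Again by \eqref{ident},
\[
K_i=\theta M+O(M^{2/3}),\qquad r_i-\mu K_i=\theta^{-1}\sigma_a(x_i-\tau_i^2)M^{1/3}+O(1).
\]
With $K=\min_iK_i$, it follows that $K_i/K\to1$ and
\[
\theta d\,v_iK^{-2/3}\longrightarrow\tau_i,\qquad \frac{r_i-\mu K_i}{dK^{1/3}}\longrightarrow x_i-\tau_i^2.
\]
Lemma \ref{Slow} now gives
\[
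\P\bigl(Y_M^i\leq x_i\ \forall i\bigr)=\P\Bigl(U_i\leq\frac{r_i-\mu K_i}{dK^{1/3}}\ \forall i\Bigr)\longrightarrow\P\bigl(A(\tau_i)\leq x_i\ \forall i\bigr).
\]
This proves Theorem \ref{Main}. \qed

\section{Comparison to previous works}\label{S5}
We first discuss the two earlier proofs, and then the sources of the ideas used above.

\subsection{Earlier proofs}
The proof in \cite{Dim23} passes to the Hall--Littlewood process through \cite{BBW16}, and applies Macdonald difference operators to write a joint $t$-Laplace transform as a double series of contour integrals. The $(N_1,N_2)$ term contains a factor that can be as large as $e^{cN_1N_2}$. Controlling this factor is the main difficulty, and it is the reason that $a$ and $t$ are assumed small.

The proof in \cite{ACH24a} embeds the height function in the Hall--Littlewood line ensemble, whose Gibbs property was studied in \cite{CD18}. It establishes tightness of the ensemble without the help of monotone couplings, and identifies the limit by the characterization theorems of \cite{DM21,AH23}. Theorem \ref{Main} follows from that work, so only our proof of it is new. The results of \cite{ACH24a,ACH24b} also cover the lower curves, the colored model and general initial data, none of which we treat.

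Here all of this analysis is replaced by Section \ref{S2}. We have not found Proposition \ref{Dom} or Theorem \ref{Compare} in the literature.

\subsection{Related ideas}
Quastel and Sarkar \cite{QS23} compare asymmetric exclusion processes with TASEP by writing the difference of the generators as a symmetric term and estimating its effect. It is noted in \cite{ACH24b} that it is unclear how to apply their method to the six-vertex model. Our comparison starts from a discrete form of the same decomposition, namely $P_i=(1-b_1)P_i^0+b_1S_i$, where $S_i$ transposes two letters. The difference is that we do not estimate the error term \eqref{flux}. We only determine its sign, and let one-point information control its size.

That a monotone chain started from an extremal state has a monotone density is the key lemma in the censoring inequality of Peres and Winkler \cite{PW13}. Proposition \ref{Key} is a statement of this type, with a reference measure that changes with the cut. Their argument needs every single update to be monotone, and for the six-vertex model this fails when $b_1+b_2>1$. This obstruction is discussed by Drillick and Haunschmid-Sibitz \cite{DH26}, who use the same single-vertex operators to prove domination by the blocking measure. A monotone coupling for a complete row update is due to Aggarwal \cite[Proposition 2.6]{Agg20}. We need monotonicity in the middle of a row as well, and Lemma \ref{Local} provides it.

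Borodin \cite{Bor18} used the identity \eqref{match} to transfer one-point asymptotics from Schur measures to the six-vertex model, and Section \ref{S3} is a quantitative version of his argument. Combining an inequality with matching one-point limits to obtain a joint limit is the mechanism behind slow decorrelation \cite{CFP12}, and is also used in \cite{ACH24b}. A different way of passing from one-point to multi-point limits, for polymers, was proposed by Vir\'ag \cite{Vir20}.

\end{document}
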